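\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\CC}{\mathcal C}
\newcommand{\ip}[2]{\langle #1|#2\rangle}

\title{COMPLETE SETS OF STATES WITH A VANISHING BOUND\\ IN THE UNCERTAINTY RELATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The lower bound in the Schr\"odinger uncertainty relation can vanish in states in which both standard deviations are positive. We determine when these states span the state space. For bounded non--commuting observables $A$ and $B$ in dimension at least three, they do so if and only if the mean value of $i[A,B]$ takes both signs. This criterion requires nothing of the spectra, extends to a wide class of unbounded pairs, and is met by every non--commuting pair of matrices. If $A$ has an eigenspace which $B$ does not preserve, then the complex correlation coefficient takes each value in the open unit disc on a spanning set of states. We also show that for every non--conserved observable $F$ defined on the domain of the Hamiltonian, the Mandelstam--Tamm product $\tau_F\cdot\Delta E$ takes each finite value above $\hbar/2$ on a complete set of states.
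\end{abstract}

\section{Introduction}

Heisenberg's uncertainty principle \cite{H} is usually applied through the inequalities of Robertson \cite{R} and Schr\"odinger \cite{S}, and through the time--energy relation of Mandelstam and Tamm (MT) \cite{MT}. The lower bounds of Robertson and Schr\"odinger depend on the state, so one would like to know in which states they carry no information.

Urbanowski \cite{U1} pointed out that for some pairs of non--commuting observables these bounds vanish on complete sets of vectors, and that the MT characteristic time is undefined there. His complete sets consist of eigenvectors, for which the product of the standard deviations is itself zero. Later he found, for two Gell--Mann matrices, states in which the Schr\"odinger bound is zero although both deviations are positive, and he showed that such states cannot occur in dimension two \cite{U2,U3}. Examples of uncorrelated non--commuting observables also appear in \cite{Gu}. These papers do not say for which pairs such states exist, or when they form a complete set.

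Here we give a necessary and sufficient condition for these states to span the state space (Theorem 1). When there is a suitable eigenspace, as there always is in finite dimension, we show that zero can be replaced by any value of the correlation coefficient in the open unit disc (Theorem 2). Both results are derived in Sec.~2. Section 3 deals with the MT relation (Theorem 3). Examples which show that the results are sharp are discussed in Sec.~4, and conclusions are drawn in Sec.~5.

\section{Uncertainty principles}

For a unit vector $\phi$ in a complex Hilbert space $\HH$ put $\langle F\rangle_\phi=\ip{\phi}{F\phi}$, $\delta F=F-\langle F\rangle_\phi$ and $\Delta_\phi F=\|\delta F\phi\|$. For two observables define
\[
\CC_\phi=\ip{\delta A\phi}{\delta B\phi},\qquad k(\phi)=\Im\ip{A\phi}{B\phi}.
\]
Then $k(\phi)=\Im\,\CC_\phi$, and $k(\phi)=\frac1{2i}\langle[A,B]\rangle_\phi$ whenever the commutator is defined. The Schr\"odinger and Robertson relations read
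\begin{equation}
\Delta_\phi A\cdot\Delta_\phi B\;\ge\;|\CC_\phi|\;\ge\;|k(\phi)|. \label{RS}
\end{equation}
If $\phi\neq0$ is not normalized, then $\langle F\rangle_\phi$, $\Delta_\phi F$ and $\CC_\phi$ refer to $\phi/\|\phi\|$, while $k$ remains the quadratic form written above.

Throughout, $A$ is self--adjoint and $B$ is symmetric. States are taken from a dense subspace $\DD$ with the following property:
\begin{quote}
(D) $\DD$ is the union of a family, directed by inclusion, of closed subspaces $M\subset\DD(A)\cap\DD(B)$ such that $AM\subset M$.
\end{quote}
This covers three common situations.
\begin{enumerate}
\item[(I)] $A$ and $B$ are bounded, and $\DD=\HH$. We always make this choice when we speak of a bounded pair.
\item[(II)] $\DD(B)\supset\DD(A)$, and $\DD$ consists of the vectors with bounded spectral support with respect to $A$.
\item[(III)] The eigenvectors of $A$ form a complete set and all lie in $\DD(B)$, and $\DD$ is their linear span. This is the situation in which the complete sets of \cite{U1} arise.
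\end{enumerate}
We say that $A$ and $B$ do not commute if $k$ is not identically zero on $\DD$.

By the closed graph theorem, $A$ and $B$ are bounded on each $M$. Let $P_M$ be the projection onto $M$. The operators $A_M=A|_M$ and $B_M=P_MB|_M$ are bounded and self--adjoint on $M$. For $\phi\in M$ we have $\delta A\phi\in M$, and therefore
\begin{equation}
\CC_\phi(A_M,B_M)=\CC_\phi(A,B),\qquad \Delta_\phi A_M=\Delta_\phi A,\qquad \Delta_\phi B_M\le\Delta_\phi B. \label{comp}
\end{equation}

Call a non--zero $\phi\in\DD$ \emph{regular} if it is an eigenvector of neither $A$ nor $B$. For such vectors we define the complex correlation coefficient and its level sets,
\begin{equation}
r(\phi)=\frac{\CC_\phi}{\Delta_\phi A\cdot\Delta_\phi B},\qquad S_z=\{\phi\in\DD:\ \phi\text{ is regular and }r(\phi)=z\}.
\end{equation}
The Schr\"odinger relation says that $|r|\le1$. The set $S_0$, introduced in \cite{U2}, consists of the states in which both bounds in (\ref{RS}) vanish and the left hand side does not.

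We say that a set \emph{spans} $\DD$ if every vector of $\DD$ is a finite linear combination of its elements. Such a set is in particular complete (total) in $\HH$. To prove that a set spans $\DD$, it suffices to find in it, for each non--zero linear functional $\ell$ on $\DD$, a vector with $\ell(\phi)\ne0$. Two observations will be used repeatedly.

\medskip\noindent\emph{Observation 1.} Let $L\subset\DD$ be a finite--dimensional subspace. Distinct eigenspaces of a symmetric operator are orthogonal, so the non--regular vectors of $L$ form a finite union of subspaces. The complement of finitely many proper subspaces of $L$ spans $L$. It is also path connected, because the complex line through two of its points meets each of these subspaces at most once.

Suppose now that the pair is bounded and that all eigenspaces of $A$ have codimension at least two in $\HH$. Then $L$ can be enlarged so that they all meet $L$ in codimension at least two. Indeed, this codimension is the rank of $(A-\lambda)|_L$, which cannot decrease as $L$ grows. Once $\dim L\ge3$, at most one $\lambda$ gives a rank below two. For that $\lambda$ we add two vectors whose images under $A-\lambda$ are independent. The same applies to $B$.

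\medskip\noindent\emph{Observation 2.} Let $G$ be a bounded self--adjoint operator, and let $V\neq0$ be a bounded linear map from the same space into a Hilbert space. Then there are $c>0$ and unit vectors $e_n$ such that
\begin{equation}
\Delta_{e_n}G=O(1/n),\qquad \|Ve_n\|\ge c/\sqrt n . \label{win}
\end{equation}
To see this, fix a unit vector $\psi$ with $c=\|V\psi\|>0$. Divide a fixed interval containing the spectrum of $G$ into $n$ equal parts, with spectral projections $E_j$. We have $c\le\sum_j\|VE_j\psi\|$ and $\sum_j\|E_j\psi\|\le\sqrt n$. Hence $\|VE_j\psi\|\ge c\|E_j\psi\|/\sqrt n$ for some $j$ with $E_j\psi\ne0$, and we take $e_n=E_j\psi/\|E_j\psi\|$.

\medskip
For the rest of this Section $\dim\HH\ge3$. We consider two cases.

\medskip\noindent\textbf{First case: $A$ has an eigenspace $E\subset\DD$ with $BE\not\subset E$.} We shall show that
\begin{equation}
S_z\text{ spans }\DD\qquad\text{for all }0<|z|<1. \label{punct}
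\end{equation}

We may assume that $E$ has codimension at least two. Otherwise $E$ is a hyperplane, so $\DD=\HH$. The line $E^\perp$ is then another eigenspace of $A$ which $B$ does not preserve, and we use it instead.

Write $E=\ker X$ with $X=A-a$, and let $P$ be the projection onto $E$. The subspace $X\DD$ is dense in $E^\perp$. Indeed, if $\eta\perp X\DD$, then $P_M\eta\perp XM$, so $P_M\eta\in E$ for every $M$. Since $P_M\eta\to\eta$, we get $\eta\in E$.

Take a unit vector $e\in E$ with $p=\delta Be\ne0$, and put
\begin{equation}
\gamma=\|(1-P)p\|/\|p\|. \label{gamma}
\end{equation}
As in \cite{U1}, we approach $e$ along the vectors $\phi=e+t\psi$, where $\psi\in\DD$ and $X\psi\ne0$. We have $\delta A\phi=tX\psi+O(t^2)$ and $\delta B\phi=p+O(t)$. Hence $\phi$ is regular for small $t>0$, and
\begin{equation}
\lim_{t\to0+}r(e+t\psi)=f(\psi):=\frac{\ip{X\psi}{p}}{\|X\psi\|\,\|p\|}. \label{lim}
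\end{equation}
Both statements hold uniformly for $\psi$ in a compact subset of a finite--dimensional subspace, provided that this subset misses $E$. Since $X\DD$ is dense in $E^\perp$ and has dimension at least two, $|f|$ takes the value $0$ and has supremum $\gamma$.

The number $\gamma$ can be brought arbitrarily close to $1$. For this, apply (\ref{win}) on $E$ with $G=PB|_E$ and $V=(1-P)B|_E$. The choice $e=e_n$ gives $\|Pp\|=O(1/n)$ and $\|(1-P)p\|\ge c/\sqrt n$, so that $\gamma\to1$.

Now let $0<|z|<1$ and a functional $\ell\ne0$ be given, and fix $e$ with $\gamma>|z|$. Choose $\psi_0,\psi_1\in\DD\setminus E$ with $|f(\psi_0)|<|z|<|f(\psi_1)|$. After a small perturbation, $\ell(\psi_0)$ and $\ell(\psi_1)$ are non--zero. By Observation 1 the two vectors are joined, within their span, by a path $\psi_s$ which avoids $E$ and $\ker\ell$. Consider
\[
\phi_{s,\theta}=e+t\exp(i\theta)\,\psi_s,\qquad 0\le s\le1,\quad 0\le\theta\le2\pi .
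\]
For small $t$ all these vectors are regular. They also satisfy $\ell(\phi_{s,\theta})\ne0$. If $\ell(e)\neq0$ this holds because $t$ is small, and if $\ell(e)=0$ it holds because $\ell(\psi_s)\ne0$.

By (\ref{lim}), $r(\phi_{s,\theta})$ is uniformly close to $\exp(-i\theta)f(\psi_s)$. The winding number about $z$ of the curve $\theta\mapsto r(\phi_{s,\theta})$ is therefore $0$ for $s=0$ and $-1$ for $s=1$. For some $s$ the curve must pass through $z$. This proves (\ref{punct}).

\medskip\noindent\textbf{Second case: $k$ takes both signs.} Now neither operator need have any eigenvector. Fix $\chi_\pm\in\DD$ with $\pm k(\chi_\pm)>0$. In Steps 1--4 the pair is bounded and $K=\frac1{2i}[A,B]$, so that $k(\phi)=\ip{\phi}{K\phi}$. In these steps we show that $S_x$ spans $\HH$ for every real $x\in(-1,1)$.

\medskip\noindent\emph{Step 1. On the regular vectors with $k=0$, the coefficient $r$ comes arbitrarily close to $1$ and to $-1$.}
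Apply (\ref{win}) with $G=A-B$ and $V=K$, and put $g_n=\Delta_{e_n}G$, $b_n=\Delta_{e_n}B$. From $2iK=\delta G\,\delta B-\delta B\,\delta G$ we obtain
\[
c/\sqrt n\le\|Ke_n\|\le\|G\|\,b_n+\|B\|\,g_n .
\]
Since $g_n=O(1/n)$, it follows that $b_n\ge c'/\sqrt n$ for some $c'>0$ and all large $n$. Together with (\ref{RS}) for the pair $G,B$, this gives
\begin{equation}
g_n/b_n\to0,\qquad |k(e_n)|\le g_nb_n. \label{gb}
\end{equation}
Up to this point we have used only $K\ne0$.

Next we correct $e_n$ so that $k$ vanishes exactly. Let $\chi$ be one of the vectors $\chi_\pm$, chosen so that $k(\chi)k(e_n)\le0$ and multiplied by a phase so that $\Re\ip{e_n}{K\chi}=0$. Put
\[
\phi_n=e_n+t_n\chi,\qquad t_n=|k(e_n)/k(\chi)|^{1/2}.
\]
Then $k(\phi_n)=0$, and (\ref{gb}) gives $t_n=O(\sqrt{g_nb_n})=o(b_n)$.

For a bounded self--adjoint $F$, the function $\phi\mapsto\|\delta F\phi\|=\min_{|\lambda|\le\|F\|}\|(F-\lambda)\phi\|$ has Lipschitz constant at most $2\|F\|$. Hence $\|\delta B\phi_n\|=b_n(1+o(1))$ and $\|\delta G\phi_n\|=o(b_n)$. As $\delta A\phi_n=\delta B\phi_n+\delta G\phi_n$, the vectors $\phi_n$ are regular for large $n$, and $r(\phi_n)\to1$. Replacing $B$ by $-B$ gives the limit $-1$.

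\medskip\noindent\emph{Step 2. A loop around $x$.}
The function
\[
\Phi(\phi)=\CC_\phi-x\,\Delta_\phi A\,\Delta_\phi B
\]
is continuous on $\HH\setminus\{0\}$ and is unchanged when $\phi$ is multiplied by a non--zero number. Its zeros are the non--regular vectors and the vectors of $S_x$. Its imaginary part has the sign of $k$. By Step 1 there are $\phi_\pm$ with $k(\phi_\pm)=0$ and $\pm\Phi(\phi_\pm)>0$.

For $\phi\in\{\phi_+,\phi_-\}$ and $\chi\in\{\chi_+,\chi_-\}$, choose a phase $\omega$ with $\Re\ip{\phi}{K\omega\chi}=0$. Then $k((1-t)\phi+t\omega\chi)=t^2k(\chi)$. We join $\phi$ to $\chi$ by the segment from $\phi$ to $\omega\chi$, followed by a rotation of the phase. These four paths form a piecewise smooth loop
\[
\Gamma:\quad\phi_+\to\chi_+\to\phi_-\to\chi_-\to\phi_+ .
\]
Along $\Gamma$ the value of $\Phi$ moves from the positive real axis through the open upper half--plane to the negative real axis, and returns through the open lower half--plane. So $\Phi$ has no zero on $\Gamma$, and its winding number about $0$ is $1$.

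\medskip\noindent\emph{Step 3. Contraction of the loop.}
Suppose that all eigenspaces of $A$ and of $B$ have codimension at least two, and let $\ell\ne0$ be given. By Observation 1 there is a subspace $L$ of finite dimension $m$ which contains $\Gamma$, contains a vector $\psi$ with $\ell(\psi)=1$, and meets every eigenspace in codimension at least two.

The plane curve $\ell(\Gamma)$ has no interior points. Thus we can translate $\Gamma$ by an arbitrarily small complex multiple of $\psi$ so that $\ell$ does not vanish on it. We then divide each point of the loop by the value of $\ell$ there. The new loop, again called $\Gamma$, lies in the affine space $U=\{\phi\in L:\ell(\phi)=1\}$ of real dimension $2m-2$. On it $\Phi$ still has no zero and has winding number $1$.

The non--regular vectors of $U$ form finitely many affine subspaces of real dimension at most $2m-6$. If the segment from $\Gamma(s)$ to a point $q\in U$ contains such a vector $y$, then
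\[
q=\Gamma(s)+\sigma\,(y-\Gamma(s))\qquad\text{for some }\sigma\ge1 .
\]
These points $q$ depend piecewise smoothly on at most $2m-4$ real parameters, so they form a set of measure zero in $U$. For any other $q$, the segments from $\Gamma$ to $q$ contract the loop through regular vectors. Since the winding number is not zero, $\Phi$ vanishes at one of these vectors. That vector belongs to $S_x$ and satisfies $\ell=1$.

\medskip\noindent\emph{Step 4. Eigenspaces of codimension one.}
Exchanging $A$ and $B$ conjugates $r$, and an invertible real affine change of either operator alters at most the sign of $r$. So in the remaining situation we may take $B=|u\rangle\langle u|$, where the unit vector $u$ is not an eigenvector of $A$. For $x\ne0$ the claim follows from (\ref{punct}) with the roles of $A$ and $B$ exchanged. Let $x=0$.

Take $y\perp u$ with $\ip{u}{Ay}\ne0$, and let $L_y$ be the span of $u$ and $y$. Let $\phi$ be either of the two eigenvectors of the compression of $A$ to $L_y$. Then $\delta A\phi\perp L_y$ and $\delta B\phi\in L_y$, so $\CC_\phi=0$. Since $\ip{u}{Ay}\ne0$, the vector $\phi$ is parallel to neither $u$ nor $y$, and so it is not an eigenvector of $B$. Thus $\phi\in S_0$ unless $\phi$ is an eigenvector of $A$.

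Suppose first that all eigenspaces of $A$ have codimension at least two. Choose a finite--dimensional $L$ which contains $u$, $Au$ and an arbitrary given vector, and which meets these eigenspaces in codimension at least two. Let $y\in L\cap u^\perp$. The plane $L_y$ contains a non--zero vector of an eigenspace $E$ of $A$ only if $y\in(E\cap L)+\mathbb Cu$. This is a proper subspace of $L$ containing $u$, so it meets $L\cap u^\perp$ in a proper subspace. The condition $\ip{u}{Ay}=0$ defines one more proper subspace of $L\cap u^\perp$. The vectors $y$ outside these finitely many subspaces span $L\cap u^\perp$, and for each of them $S_0$ contains a basis of $L_y$. Hence the span of $S_0$ contains $L$.

Otherwise we may take $A=|w\rangle\langle w|$ with $w=\alpha u+\beta w'$, where $w'\perp u$ is a unit vector and $\alpha\beta\ne0$. Let $v$ be any unit vector orthogonal to $u$ and $w'$, and let $y=\cos\theta\,w'+\sin\theta\,v$ with $0<\theta<\pi/2$. The projection of $w$ onto $L_y$ is
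\[
\alpha u+\beta\cos^2\theta\,w'+\beta\cos\theta\sin\theta\,v .
\]
It is an eigenvector of the compression, and it is neither parallel nor orthogonal to $w$. So it lies in $S_0$. Using $\pm v$ and two values of $\theta$, we find $v$, $w'$ and $u$ in the span of $S_0$. This span is therefore $\HH$.

\medskip\noindent\emph{Step 5. Unbounded pairs.}
Given $\psi\in\DD$, choose $M$ in (D) of dimension at least three which contains $\psi$ and $\chi_\pm$. Steps 1--4 show that the set $S_0$ of the pair $A_M,B_M$ spans $M$. By (\ref{comp}) it is contained in the set $S_0$ of the pair $A,B$. So $S_0$ spans $\DD$.

\medskip
Finally, suppose that $k$ is not identically zero and does not change sign. By the Schwarz inequality for semidefinite forms, its zeros form a proper linear subspace of $\DD$, and this subspace contains $S_0$. For a bounded pair it is the closed subspace $\ker K$. Together with the second case, this proves our main result.

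\begin{theorem}
Let $\dim\HH\ge3$, and let the non--commuting observables $A,B$ satisfy {\rm(D)}. The following are equivalent:
\begin{enumerate}
\item[(a)] $k$ takes both signs on $\DD$;
\item[(b)] the regular states in which the Robertson bound vanishes span $\DD$;
\item[(c)] the set $S_0$ of regular states in which the Schr\"odinger bound vanishes spans $\DD$.
\end{enumerate}
For a bounded pair they are also equivalent to each of the following:
\begin{enumerate}
\item[(d)] $S_0$ is complete in $\HH$;
\item[(e)] $S_x$ spans $\HH$ for every real $x\in(-1,1)$.
\end{enumerate}
\end{theorem}

In the first case, (\ref{punct}) shows that $\Im\,r$, and hence $k$, takes both signs. Theorem 1 then supplies the missing value $z=0$. Note also that in situation (III) the form $k$ vanishes identically if $B$ preserves every eigenspace of $A$. We have thus proved the following.

\begin{theorem}
Let $\dim\HH\ge3$, let {\rm(D)} hold, and let $A$ have an eigenspace contained in $\DD$ which $B$ does not preserve. Then $S_z$ spans $\DD$ for every complex $z$ with $|z|<1$. This applies to every non--commuting pair in situation {\rm(III)}, and in particular to every non--commuting pair of Hermitian matrices of order at least three.
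\end{theorem}

\section{Time--energy uncertainty relations}

We now take for $A$ a self--adjoint Hamiltonian $H$, and for $B$ a time--independent symmetric observable $F$ with $\DD(F)\supset\DD(H)$. This is situation (II), and $\DD$ consists of the states of bounded energy. For a unit vector $\phi\in\DD$, the Schr\"odinger equation gives $\frac{d}{dt}\langle F\rangle_\phi=-\frac2\hbar k(\phi)$. We assume that $F$ is not conserved, that is, $k\not\equiv0$. With $\Delta_\phi E=\Delta_\phi H$ and the characteristic time $\tau_F=\Delta_\phi F/|\frac d{dt}\langle F\rangle_\phi|$, every regular state satisfies
\begin{equation}
\tau_F\cdot\Delta_\phi E=\frac{\hbar}{2\,|\Im\,r(\phi)|}\;\ge\;\frac\hbar2 . \label{MT}
\end{equation}
Both deviations are positive in a regular state. So the indeterminate expressions discussed in \cite{U1} do not arise, and the value $\infty$ in (\ref{MT}) is unambiguous.

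It is known that equality in (\ref{MT}) can be reached by adapting the observable to the state \cite{GV}. We keep the observable fixed, and ask which values the product takes as the state varies.

Let us first show that $\inf|\Im\,r|=0$. Choose $M$ on which $k\not\equiv0$, and take the vectors $e_n$ of (\ref{gb}) for the pair $H_M,F_M$. By (\ref{comp}) we have $\Delta_{e_n}F\ge b_n$ and $\Delta_{e_n}H\ge b_n-g_n$. Thus $e_n$ is regular for large $n$, and $|\Im\,r(e_n)|\le g_n/(b_n-g_n)\to0$.

Next we show that $\sup|\Im\,r|=1$. For bounded $H$ this can be read off from a known theorem \cite{Ra,MRT}: a bounded operator $T$ is normal if $\|(T-\lambda)\phi\|$ and $\|(T-\lambda)^*\phi\|$ are comparable uniformly in $\lambda\in\mathbb C$ and $\phi$. We give a proof which allows unbounded $H$. Its method, based on bounded solutions of $(T-\lambda)\xi=v$, goes back to \cite{Pu,SW,Ra}.

The operator $F(H-i)^{-1}$ is bounded by the closed graph theorem. Multiplying $F$ by a positive number does not change $r$, so we may assume that its norm is at most $1/2$. Then $\|F(H-it)^{-1}\|\le1/2$ for real $t$ with $|t|\ge1$. Hence $H\pm iF-it$ maps $\DD(H)$ bijectively onto $\HH$, with an inverse of norm at most $2/|t|$. It follows that $T=H+iF$ is closed on $\DD(H)$ and that $T^*=H-iF$ on the same domain.

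Suppose that $|\Im\,r|\le\kappa<1$ on all regular vectors. The inequality $|k(\phi)|\le\kappa\|\delta H\phi\|\|\delta F\phi\|$ then holds on $\DD$, and by continuity in the graph norm it holds on $\DD(H)$. For $\lambda=\alpha+i\beta$ put $Q=\|(H-\alpha)\phi\|^2+\|(F-\beta)\phi\|^2$. We have
\begin{equation}
\|(T-\lambda)\phi\|^2=Q-2k(\phi),\qquad \|(T-\lambda)^*\phi\|^2=Q+2k(\phi),\qquad 2|k(\phi)|\le\kappa Q. \label{Q}
\end{equation}
So these two norms are comparable, uniformly in $\lambda$ and $\phi$.

Put $R=(T-i)^{-1}$ and $v=(RR^*-R^*R)\psi$, where $\psi\in\HH$ is arbitrary. We shall prove that $v=0$. The operator $N=1-(\lambda-i)R$ satisfies $NN^*-N^*N=|\lambda-i|^2(RR^*-R^*R)$. For $\chi\in\DD(H)$ we have $N\chi=R(T-\lambda)\chi$, $N^*\chi=R^*(T-\lambda)^*\chi$, and
\[
|\lambda-i|^2\,|\ip{\chi}{v}|\le\big(\|N^*\chi\|+\|N\chi\|\big)\,\|N\|\,\|\psi\| .
\]
We use this estimate when $|\lambda-i|\ge1/4$. When $|\lambda-i|<1/4$, we use instead that $T-\lambda$ has an inverse of norm at most $4$. In view of (\ref{Q}), there is a constant $C$, independent of $\lambda$ and $\chi$, such that
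\[
|\ip{\chi}{v}|\le\frac{C}{1+|\lambda|}\min\big\{\|(T-\lambda)\chi\|,\ \|(T-\lambda)^*\chi\|\big\}.
\]
By the Riesz representation theorem there are $\xi_\lambda,\zeta_\lambda\in\DD(H)$, of norm at most $C/(1+|\lambda|)$, with
\[
(T-\lambda)\xi_\lambda=v=(T-\lambda)^*\zeta_\lambda .
\]
We can take $\zeta_\lambda$ in the closure of the range of $T-\lambda$. This is also the closure of the range of $(T-\lambda)^*$, because by (\ref{Q}) the two operators have the same kernel.

Let $h(\lambda)=\ip{v}{\xi_\lambda}$. For all $\lambda$ and $\mu$,
\[
h(\lambda)=\ip{\zeta_\mu}{(T-\mu)\xi_\lambda}=\ip{\zeta_\mu}{v}+(\lambda-\mu)\ip{\zeta_\mu}{\xi_\lambda}.
\]
As $\lambda\to\mu$, the vectors $\xi_\lambda-\xi_\mu$ stay bounded and $(T-\mu)(\xi_\lambda-\xi_\mu)=(\lambda-\mu)\xi_\lambda\to0$. Their scalar products with any vector in the closure of the range of $(T-\mu)^*$ therefore tend to zero. In particular $\ip{\zeta_\mu}{\xi_\lambda}\to\ip{\zeta_\mu}{\xi_\mu}$, so $h$ is complex differentiable at every $\mu$. Since $h$ vanishes at infinity, Liouville's theorem gives $h\equiv0$.

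On the other hand, $-it(T-it)^{-1}$ tends strongly to the identity as $t\to\infty$. Indeed, these operators have norm at most $2$, and on $\DD(H)$ they equal $1-(T-it)^{-1}T$. Hence $\|v\|^2=\lim_{t\to\infty}(-it)h(it)=0$.

So $R$ is normal. It is also injective, and its polar decomposition gives $R^*=RW$ with $W$ unitary. Every $\phi\in\DD(H)$ has the form $R^*\eta$, and then $(T-i)^*\phi=\eta$ and $(T-i)\phi=W\eta$. These vectors have equal norms, so $k(\phi)=0$ by (\ref{Q}). This contradicts $k\not\equiv0$, and thus $\sup|\Im\,r|=1$.

Now let $0<y<1$ and a functional $\ell\ne0$ be given. There are regular $\phi_0,\phi_1$ with $|\Im\,r(\phi_0)|<y<|\Im\,r(\phi_1)|$, and after a small perturbation $\ell$ vanishes at neither of them. By Observation 1 they are joined by a path of regular vectors which avoids $\ker\ell$. At some point of this path $|\Im\,r|=y$. Combining this with (\ref{MT}) and Theorem 1, we obtain the following.

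\begin{theorem}
Let $H$ be self--adjoint, and let $F$ be symmetric and not conserved, with $\DD(F)\supset\DD(H)$. For every finite $c>\hbar/2$, the regular states with $\tau_F\cdot\Delta E=c$ span $\DD$. If $\dim\HH\ge3$, the same holds for $c=\infty$ if and only if $\frac d{dt}\langle F\rangle$ takes both signs on $\DD$. In that case one may also require the covariance of $H$ and $F$ to vanish.
\end{theorem}

In particular, the constant $\hbar/2$ cannot be raised for any single observable of this class, whatever the spectrum of $H$.

It was noticed in \cite{U1} that the limit of $\tau_F\cdot\Delta E$ at an eigenvector $e$ of $H$ depends on the direction of approach. We can now say which limits occur. Suppose that $Fe$ does not lie in the eigenspace containing $e$, so that $\gamma>0$ in (\ref{gamma}). By (\ref{lim}), the limit along $e+t\psi$ is $\hbar/(2|\Im f(\psi)|)$. The supremum of $|f|$ is $\gamma$, and the phase of $f(\psi)$ can be changed at will through the phase of $\psi$. Hence every value in $(\hbar/2\gamma,\infty]$ is such a limit, and no value below $\hbar/2\gamma$ is. For a non--degenerate level, $\gamma=1$.

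For a bounded pair the same argument applies at an eigenvector $e$ of $F$, with the roles of $H$ and $F$ exchanged in (\ref{gamma}). There the limits of $\tau_F$ fill the interval from $\hbar/(2\gamma\Delta_eE)$ to $\infty$, possibly without its left endpoint.

\section{Discussion}

Condition (a) of Theorem 1 is usually easy to check. Besides the cases covered by Theorem 2, it holds whenever an antiunitary operator $\Theta$ preserves $\DD$ and commutes with both observables, since then $k(\Theta\phi)=-k(\phi)$. An example without any eigenvectors is the free Hamiltonian on the line together with $F=\tanh x$, where $\Theta$ is complex conjugation. Theorem 2 needs only one bound state. It applies, for instance, to the Coulomb Hamiltonian and a component of the momentum.

Let us see how far the statements can be strengthened. The assumption $\dim\HH\ge3$ is necessary. In dimension two the vectors $\delta A\phi$ and $\delta B\phi$ are parallel, so $|r|=1$ in every regular state (cf.\ \cite{U2,U3}).

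Condition (a) can fail even for bounded observables. Let $Z|j\rangle=|j+1\rangle$, $j=0,1,\dots$, be the shift on an orthonormal basis, and put
\[
A=\frac{Z+Z^*}2,\qquad B_0=\frac{Z^*-Z}{2i}.
\]
Then $K_0=\frac1{2i}[A,B_0]=\frac14|0\rangle\langle0|$, and all states with a vanishing bound are orthogonal to $|0\rangle$.

A modification of this example shows that no non--real value can be added to the interval in Theorem 1(e). Let $B=B_0+\eta B_0^2$ with $0<\eta<1/2$. Then $K=K_0+\eta(K_0B_0+B_0K_0)$, so $\langle1|K|1\rangle=0$ and $\langle0|K|1\rangle\ne0$. Hence $k$ takes both signs. Since $\|B_0\|\le1$, for a unit vector $\phi$ we have
\[
\Delta_\phi(B_0^2)\le\|(B_0^2-\langle B_0\rangle_\phi^2)\phi\|\le2\Delta_\phi B_0 .
\]
It follows that $k(\phi)\ge-2\eta\,\Delta_\phi A\,\Delta_\phi B_0$ and $\Delta_\phi B\ge(1-2\eta)\Delta_\phi B_0$. Therefore
\[
\Im\,r\ge-\frac{2\eta}{1-2\eta}.
\]
Given a non--real $z$, we can make $S_z$ empty by taking $\eta$ small and, if necessary, changing the sign of $B$. So the eigenspace hypothesis of Theorem 2 cannot be replaced by condition (a).

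The complete sets of eigenvectors considered in \cite{U1} contain orthonormal bases. The set $S_0$ need not contain one. For $A=|w\rangle\langle w|$ and $B=|u\rangle\langle u|$, with unit vectors satisfying $0<|\ip wu|<1$, one finds for a unit vector $\phi$ that
\[
\CC_\phi=\ip{\phi}{w}\ip{u}{\phi}\,\big(\ip wu-\ip{w}{\phi}\ip{\phi}{u}\big).
\]
Every unit vector in $S_0$ thus satisfies $\ip w\phi\ip\phi u=\ip wu$. Summed over an orthonormal basis, the left hand side gives $\ip wu$ only once. Hence no orthonormal basis lies in $S_0$, although $S_0$ spans $\HH$ when $\dim\HH\ge3$.

An earlier result of the same type is Embry's theorem \cite{Em}: for a bounded $T$, the solutions of $\ip{\phi}{T\phi}=z\|\phi\|^2$ span $\HH$ when $z$ is an interior point of the numerical range of $T$. It does not give our results, because $\CC_\phi$ is not the mean value of a fixed operator and because eigenvectors must be excluded. Joint numerical ranges were used in \cite{TLVS} to describe the covariance matrices of one particular pair, the finite--dimensional position and momentum.

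Our theorems concern pure states and the bounds (\ref{RS}). They do not affect bounds which involve an auxiliary vector, such as those of \cite{MP}. For mixed states of full rank a positive term can be added to the Schr\"odinger bound \cite{YKMK}. That term vanishes on pure states, so the improved bound is zero on the same spanning set $S_0$.

\section{Conclusions}

The vanishing of the uncertainty bound on a complete set of states, observed in \cite{U1} for eigenvectors, needs neither eigenvectors nor a special choice of observables. For a bounded non--commuting pair in dimension at least three, it occurs with both deviations positive exactly when $i[A,B]$ is indefinite. The same criterion decides whether these states span the domain of an unbounded pair satisfying (D).

For non--commuting matrices of order at least three, every value of the correlation coefficient in the open unit disc is taken on some basis, in general not orthogonal. For a non--conserved observable defined on the domain of the Hamiltonian, every finite value of the MT product above $\hbar/2$ is taken on a complete set.

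We have not determined the full range of $r$ for pairs outside Theorem 2, and we have not treated unbounded pairs which admit no domain with property (D).

\end{document}
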